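\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\psl}{(-\Delta)^s_p}
\newcommand{\T}{\mathcal T}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Wt}{\widetilde W^{s,p}}
\newcommand{\bo}{\bar\omega}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Sharp global H\"older regularity for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the solution of the Dirichlet problem for the $s$-fractional $p$-Laplacian pointwise, for all $p>1$, in terms of the distance from the boundary and a linear Riesz potential of the datum. This gives $C^s$-regularity up to the boundary for data in the Lorentz space $L^{N/s,1}$ and open sets with an exterior Dini condition. Both assumptions are shown to be sharp. We also reach the endpoint H\"older exponent for less summable data, and prove continuity of the fractional normal derivative in $C^{1,{\rm Dini}}$ domains.
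\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

\noindent
We look for minimal assumptions on $\Omega$ and $f$ under which the solution of
\beq\label{dir}
\begin{cases}
\psl u=f&\text{in $\Omega$}\\
u=0&\text{in $\Omega^c$}
\end{cases}
\eeq
has optimal H\"older regularity. Throughout, $N\ge2$, $p>1$, $s\in(0,1)$, the set $\Omega\subset\R^N$ is open with diameter $d<\infty$, and $\delta(x)={\rm dist}(x,\Omega^c)$. With $J(a)=|a|^{p-2}a$ and $d\mu=|x-y|^{-N-ps}\,dx\,dy$, the operator is given by
\[\langle\psl u,\varphi\rangle=\int_{\R^N\times\R^N}J(u(x)-u(y))(\varphi(x)-\varphi(y))\,d\mu.\]
Let $W^{s,p}_0(\Omega)$ consist of the functions of $W^{s,p}(\R^N)$ that vanish a.e.\ in $\Omega^c$, normed by the Gagliardo seminorm $[\,\cdot\,]_{s,p}$. The datum is always assumed to be \emph{admissible}: $f\in L^1(\Omega)$ and $\int_\Omega|f\varphi|\,dx\le C_f[\varphi]_{s,p}$ for all $\varphi\in W^{s,p}_0(\Omega)$. This is the case if $f\in L^q(\Omega)$ with $q\ge1$, $q>N/ps$. There is then exactly one $u\in W^{s,p}_0(\Omega)$ with $\langle\psl u,\varphi\rangle=\int_\Omega f\varphi\,dx$ for all such $\varphi$, and we call it the solution of \eqref{dir}.

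For $\partial\Omega\in C^{1,1}$ and $f\in L^\infty(\Omega)$, Iannizzotto, Mosconi and Squassina \cite{IMS} proved that $|u|\le C\delta^s$ and that $u\in C^\alpha(\overline\Omega)$ for an unspecified $\alpha\in(0,s]$. The interior estimates of \cite{BLS,GL} later gave $\alpha=s$, and $u/\delta^s$ was shown to be H\"older continuous in \cite{IMS2,IM1}. The work closest to ours is the recent paper \cite{IM2} by Iannizzotto and Mosconi, which treats $f\in L^q(\Omega)$ in $C^{1,1}$ domains. Set
\[\alpha_q=\frac{ps-N/q}{p-1}.\]
It is proved there that $u\in C^s(\overline\Omega)$, with $u/\delta^s$ H\"older continuous, if $q>N/s$, and that $u\in C^\alpha(\overline\Omega)$ for all $\alpha<\alpha_q$ if $N/ps<q\le N/s$. The authors conjecture that, whenever $\alpha_q>0$,
\beq\label{conj}
f\in L^q(\Omega)\quad\Longrightarrow\quad u\in C^{\min\{s,\alpha_q\}}(\overline\Omega).
\eeq
For the endpoint exponent $\alpha_q$ in the interior, see \cite{DN} and \cite[Remark 1.3]{GL}.

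In rougher domains, Byun, Kim and Song \cite{BKS} obtained any given exponent $\alpha<s$ when $f\in L^{N/s}$ and $\Omega$ is sufficiently Reifenberg flat. They also found the sharp summability of $u/\delta^s$ for $q<N/s$, an estimate with the same scaling as Theorem \ref{sub} below. H\"older estimates in Lipschitz domains and under a capacity density condition are in \cite{BQ} and \cite{KLW}, and boundary Harnack inequalities in flat domains are in \cite{Ny}. To our knowledge, without an exterior ball condition the exponent $s$ has been reached only in the uniformly elliptic setting, which here means $p=2$; see \cite{RS,G,GR}.

By a \emph{modulus} we mean a non-decreasing $\omega:[0,\infty)\to[0,1]$, and we call it \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$. Our geometric assumption is one-sided: for every $z\in\partial\Omega$ there is a unit vector $e_z$ such that
\begin{equation}\label{ext}\tag{$E_\omega$}
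(x-z)\cdot e_z\ge-|x-z|\,\omega(|x-z|)\quad\text{for all $x\in\Omega$}.
\end{equation}
Convex sets satisfy \eqref{ext} with $\omega\equiv0$. Domains of class $C^{1,\gamma}$ or $C^{1,{\rm Dini}}$, and their finite intersections, satisfy it with a Dini modulus, and $C^1$ domains with $\omega(0^+)=0$. Extending $f$ by zero and denoting its decreasing rearrangement by $f^*$, we set
\[I_sf(x)=\int_{\R^N}\frac{|f(y)|}{|x-y|^{N-s}}\,dy,\qquad \|f\|_{L^{N/s,1}}=\int_0^\infty f^*(\tau)\,\tau^{\frac sN-1}\,d\tau.\]

\begin{theorem}\label{main}
Let $\Omega$ satisfy \eqref{ext} with a Dini modulus. Then the solution of \eqref{dir} satisfies
\beq\label{riesz}
|u(x)|\le C\,\delta^s(x)\,\big(I_sf(x)\big)^{\frac1{p-1}}\quad\text{for a.e.\ $x\in\Omega$}.
\eeq
If $I_sf$ is bounded, in particular if $f\in L^{N/s,1}(\Omega)$, then $u\in C^s(\R^N)$ and
\beq\label{cs}
[u]_{C^s(\R^N)}\le C\Big(\sup_{\R^N}I_sf\Big)^{\frac1{p-1}}\le C'\|f\|_{L^{N/s,1}}^{\frac1{p-1}}.
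\eeq
The constants depend only on $N,p,s,\omega,d$, and only on $N,p,s$ if $\Omega$ is convex.
\end{theorem}

\noindent
For exponents below $s$ no Dini condition is needed, and the datum may be measured in the Morrey norm
\[\|f\|_{\mathcal M_\alpha}=\sup_{x\in\R^N,\ 0<r\le d}r^{ps-N-\alpha(p-1)}\int_{B_r(x)}|f|\,dy.\]

\begin{theorem}\label{sub}
For every $\alpha\in(0,s)$ there is $\omega_\alpha>0$, depending only on $N,p,s,\alpha$, such that if $\Omega$ satisfies \eqref{ext} with $\omega(0^+)<\omega_\alpha$, then
\[[u]_{C^\alpha(\R^N)}\le C\|f\|_{\mathcal M_\alpha}^{\frac1{p-1}},\qquad C=C(N,p,s,\alpha,\omega,d).\]
In particular, let $\partial\Omega\in C^1$, $q\ge1$ and $N/ps<q<N/s$. Then $u\in C^{\alpha_q}(\R^N)$ if $f\in L^q(\Omega)$, and also if $q>1$ and $f\in L^{q,\infty}(\Omega)$.
\end{theorem}

\begin{theorem}\label{stein}
If $\partial\Omega\in C^{1,{\rm Dini}}$ and $f\in L^{N/s,1}(\Omega)$, then $u/\delta^s$ has a continuous extension to $\overline\Omega$.
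\end{theorem}

\noindent
Both assumptions of Theorem \ref{main} are sharp, for all $p$ and $s$. We write $B_r^+=B_r\cap\{x_N>0\}$.

\begin{theorem}\label{sharp}
$(i)$ Let $\Omega\cap B_1=B_1^+$, and let $f(x)=\phi(|x|)$ be admissible, with $\phi\ge1$ non-increasing and $\int_0^1\phi(r)r^{s-1}dr=\infty$ (that is, $f\notin L^{N/s,1}$). Then $u\notin C^s(\R^N)$.

$(ii)$ Let $\omega$ be a concave modulus with $\omega(0^+)=0$ which is not Dini. Then there is a bounded domain satisfying \eqref{ext} for which the solution with $f=1$ is not in $C^s(\R^N)$.
\end{theorem}

\noindent
In $(i)$ one may take $\Omega$ smooth and $\phi(r)=Cr^{-s}/\log(R/r)$ with $C,R$ large, so that $f\in L^{N/s}(\Omega)$. On the other hand $L^q(\Omega)\subset L^{N/s,1}(\Omega)$ for $q>N/s$. Hence, for $N\ge2$, \emph{conjecture \eqref{conj} is true for every $q\ne N/s$ and false for $q=N/s$.}

For $p=2$ and $\partial\Omega\in C^{1,1}$, estimate \eqref{riesz} follows from the Green function bounds of \cite{CS}. For $p\neq2$ our models are results on the local $p$-Laplacian: the global Lipschitz bound of Cianchi and Maz'ya \cite{CM} for data in $L^{N,1}$, the linear potential estimate and the Stein theorem of Kuusi and Mingione \cite{KM1,KM2}, and the boundary estimates of \cite{DZ}.

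The proof of Theorem \ref{main} has three parts.
\begin{itemize}
\item[$(a)$] We compare $u$ with multiples $th$ of the half-space solution $h=(x_N)_+^s$, and show that $(u-th)_+$ has little mass above a large multiple of its average (Lemma \ref{core}). The estimate is of $L^1$ type, and it is linear in $f$ for every $p$.
\item[$(b)$] We iterate over dyadic scales, raising the \emph{slope} $t$ at each step. This is a variant of the scheme of Kilpel\"ainen and Mal\'y \cite{KiMa}, in which constant levels are raised. A shift of $h$ by $\beta$ costs $\beta$ in $L^1$, against $\beta^s$ in $L^\infty$, which is why the plain Dini condition suffices.
\item[$(c)$] A scaling argument in the manner of \cite{Sim} turns \eqref{riesz} into \eqref{cs}.
\end{itemize}
As in \cite{Sil,IMS}, coercivity comes from long-range interactions and not from a Sobolev inequality, so we do not claim that the constants are stable as $s\to1$. Theorem \ref{stein} combines $(b)$ with blow-up and a Liouville theorem, a strategy familiar from \cite{RS}. We do not address the modulus of continuity of $u/\delta^s$.

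The material is arranged as follows.
\begin{itemize}
\item Section \ref{sec2} contains notation and the results we quote.
\item Section \ref{sec3} carries out $(a)$ and $(b)$.
\item Section \ref{sec4} uses barriers to prove the Liouville theorem and Theorem \ref{sharp}.
\item Section \ref{sec5} completes the proofs of Theorems \ref{main}, \ref{sub} and \ref{stein}.
\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{Notation and function spaces}

Constants depending only on $N,p,s$ are called universal, and $c,C>0$ are universal unless we say otherwise. We set $h(x)=(x_N)_+^s$, $\jx=\max\{1,|x|\}$, and
\[m=\min\{1,p-1\},\qquad M=\max\{1,p-1\},\qquad\sigma=sm.\]
For $V$ open and bounded, $u\in\Wt(V)$ means that $u\in L^p_{\rm loc}(\R^N)$ is of class $W^{s,p}$ in a neighborhood of $\overline V$ and $\int|u|^{p-1}\jx^{-N-ps}dx<\infty$. In this case $\langle\psl u,\cdot\rangle$ is an absolutely convergent integral and is continuous on $W^{s,p}_0(V)$, see \cite[Lemma 2.3]{IMS}. Equations and inequalities in $V$ are meant in this weak sense. We write $u\in\Wt_{\rm loc}$ if $u\in\Wt(V)$ for all bounded $V$. Finally, set
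\[u_{z,r}(x)=\frac{u(z+rx)}{r^s},\qquad F(z,r)=r^{s-N}\int_{B_{2r}(z)}|f|\,dx,\]
where $z$ is omitted if $z=0$. If $u$ solves \eqref{dir}, then $u_{z,r}$ solves the same problem in $(\Omega-z)/r$ with datum $r^sf(z+rx)$, whose $L^1(B_2)$-norm is $F(z,r)$.

\subsection{Elementary inequalities}

For $a\in\R$ and $b>0$ let $g_a(b)=(|a|+b)^{p-2}b$, and let $g_a(0)=0$. This is an increasing bijection of $[0,\infty)$, and it is well known that
\beq\label{g1}
c\,g_a(b)\le J(a+b)-J(a)\le C\,g_a(b).
\eeq
Since $m\le bg_a'(b)/g_a(b)\le M$, we have
\beq\label{g2}
\theta^mg_a(b)\le g_a(\theta b)\le\theta^Mg_a(b)\quad(\theta\ge1),
\eeq
and so $g_a(b+b')\le2^M(g_a(b)+g_a(b'))$. Moreover, for $\theta>0$,
\beq\label{g3}
g_{\theta a}(\theta b)=\theta^{p-1}g_a(b),\qquad\min\{1,\theta^{p-2}\}\,g_a\le g_{\theta a}\le\max\{1,\theta^{p-2}\}\,g_a.
\eeq
The mean value theorem gives
\beq\label{pow}
|A^s-B^s|\ge c\min\{1,|A-B|\}\quad\text{for $A\ge0$, $0\le B\le4$}.
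\eeq
For $w\ge0$ and $i\in\{0,1\}$ we define the weighted averages
\[\T_i(w)=\int_{\R^N}g_i\Big(\frac{w(x)}{\jx^s}\Big)\frac{dx}{\jx^{N+\sigma}}.\]
Substituting $x=2y$ and splitting the integral at $|y|=1$, we find for $w_{1/2}(x)=2^sw(x/2)$
\beq\label{half}
\T_i(w_{1/2})\le2^{-\sigma}\T_i(w)+C\int_{B_1}g_i(w)\,dx.
\eeq
We fix $\kappa=(1+2^{-\sigma})/2<1$. To a modulus $\omega$ we associate the modulus
\[\bo(r)=\sigma\int_1^\infty\omega(r\tau)\,\tau^{-1-\sigma}d\tau.\]
Clearly $\bo(0^+)=\omega(0^+)$. If $\omega$ is Dini then so is $\bo$, because $\int_0^1\omega(r\tau)\,dr/r\le\int_0^1\omega(r)\,dr/r+\log\tau$ for $\tau\ge1$. In that case $\sum_{k\ge0}\bo(2^{-k}r)\to0$ as $r\to0$.

\subsection{Basic properties of $\psl$}

Let $V$ be open and bounded. We quote the following facts.
\begin{itemize}
\item[(P1)] If $u,v\in\Wt(V)$, $\psl u\le\psl v$ in $V$ and $u\le v$ in $V^c$, then $u\le v$ in $V$ \cite[Proposition 2.10]{IMS}.
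\item[(P2)] If $u,\tilde u\in\Wt(V)$ agree near $\overline V$, then in $V$ \cite[Lemma 2.8]{IMS}
\[\psl\tilde u=\psl u+2\int_{\R^N}\frac{J(u(x)-\tilde u(y))-J(u(x)-u(y))}{|x-y|^{N+ps}}\,dy.\]
\item[(P3)] We have $h\in\Wt_{\rm loc}$ and $\psl h=0$ in $\R^N_+$. If $\zeta\in C_c^\infty(\R^N)$ and $\eps\ge0$ is small in terms of $\zeta$, then $b=(x_N+\eps\zeta)_+^s\in\Wt_{\rm loc}$ and $|\psl b|\le C_\zeta\eps$ in $\{b>0\}$. These are Lemmas 3.2 and 3.4 of \cite{IMS}, the latter with $\Phi^{-1}(x)=x+\eps\zeta(x)e_N$.
\item[(P4)] If $f$ is bounded, so is the solution of \eqref{dir}. If $\Omega$ is a ball and $f=1$, the solution is locally bounded away from zero in $\Omega$ \cite[Corollary 4.2, Lemma 4.1]{IMS}.
\item[(P5)] Let $u\in\Wt(V)$ be locally bounded, $\psl u=f\in L^\infty(V)$ in $V$, $B_{4R}(x)\Subset V$ and $0<\gamma<\min\{1,ps/(p-1)\}$. Then, by \cite[Theorem 1.4]{BLS} and \cite[Theorem 1.2]{GL},
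\[\big(R^\gamma[u]_{C^\gamma(B_{R/8}(x))}\big)^{p-1}\le C_\gamma\Big(\|u\|^{p-1}_{L^\infty(B_{2R}(x))}+\int_{B_{2R}^c(x)}\frac{R^{ps}|u(y)|^{p-1}}{|x-y|^{N+ps}}\,dy+R^{ps}\|f\|_\infty\Big).\]
\end{itemize}

\begin{lemma}\label{basic}
$(i)$ $\psl h\le0$ in $\R^N$.

$(ii)$ The solution of \eqref{dir} satisfies $\int_\Omega|u|^{p-1}dx\le Cd^{ps}\|f\|_{L^1}$.
\end{lemma}
\begin{proof}
$(i)$ Let $0\le\varphi\in C_c^\infty(\R^N)$ and $\psi=\min\{h/\eps,1\}$. If $h(x)>h(y)$, then $(\varphi\psi)(x)-(\varphi\psi)(y)\ge\psi(x)(\varphi(x)-\varphi(y))$. Testing (P3) with $\varphi\psi$ therefore gives
\[\int_{\{h(x)>h(y)\}}J(h(x)-h(y))\,\psi(x)(\varphi(x)-\varphi(y))\,d\mu\le0.\]
On this set $\psi(x)\to1$ as $\eps\to0$. We conclude by dominated convergence and density.

$(ii)$ Test with $\max\{-1,\min\{1,u/\eps\}\}$. The integrand is non-negative, so we may keep only the pairs with $x\in\Omega$ and $|x-y|>d$. Then let $\eps\to0$.
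\end{proof}

\section{Potential estimates}\label{sec3}

\noindent
In this section $u$ is the solution of \eqref{dir}.

\subsection{A level set estimate}

Let $\beta\in[0,2]$. We consider three kinds of comparison functions $H$, each with an index $i$:
\begin{itemize}
\item[(H1)] $H$ is a non-negative constant, and $i=0$;
\item[(H2)] $H=t(x_N+\beta)_+^s$ with $t\in[\frac12,2]$, $\Omega\cap B_2\subset\{x_N>-\beta\}$, and $i=1$;
\item[(H3)] $H=t(x_N-\beta)_+^s$ with $t\in[-2,-\frac12]$, $B_2\cap\{x_N>\beta\}\subset\Omega\cap B_2\subset\{x_N>-\beta\}$, and $i=1$.
\end{itemize}
Case (H3) is needed only for Theorem \ref{stein}. We put $w=(u-H)_+$, with $S=\emptyset$ in case (H1) and $S=\{w>0,\ x_N\le3\beta\}$ otherwise. In all three cases $w=0$ in $B_2\setminus\Omega$. Also $\psl H\ge0$ in $\Omega\cap B_2$, by (P3) and Lemma \ref{basic}.

\begin{lemma}\label{core}
For every $\eps>0$ there is $K_\eps=K_\eps(N,p,s)\ge1$ such that, if $X>0$ and $\T_i(w+\chi_S)\le X$, then
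\[\int_{B_1\cap\{w>K_\eps g_i^{-1}(X)\}}g_i(w)\,dx\le\eps X+C\int_{B_2}|f|\,dx.\]
\end{lemma}
\begin{proof}
Write $g=g_i$, $v=u-H$ and $W=w+\chi_S$. For a pair $(x,y)$ put
\[a=H(x)-H(y),\qquad\rho=\min\{1,|x-y|\},\qquad\rho_N=\min\{1,|x_N-y_N|\},\]
\[k(x,y)=\begin{cases}\rho^{1-s-N}&\text{if $p\ge2$ or $i=0$}\\ \rho^{2-N-ps}\rho_N^{p-2}&\text{if $p<2$ and $i=1$}.\end{cases}\]
For $|x-y|<1$, the kernel $k$ is homogeneous in $x-y$ of degree greater than $-N$. Since also $p-2>-1$, there is a universal $q>1$ with
\beq\label{kq}
\sup_{x\in\R^N}\|k(x,\cdot)\|_{L^q(B_2)}\le C.
\eeq
Let $\gamma=m/(Mq')\in(0,1)$ and $\lambda=\Lambda g^{-1}(X)$, with $\Lambda\ge1$ to be chosen. By \eqref{g2}, we have $\int_{B_4}g(w)\,dx\le CX$, and $g(w)\ge(w/\lambda)^m\Lambda^mX$ where $w>\lambda$. Thus
\beq\label{cheb}
\int_{B_4\cap\{w>\lambda\}}\Big(\frac w\lambda\Big)^mdx\le C\Lambda^{-m}.
\eeq
We use the test function
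\[\varphi=\Big(\eta-\Big(\frac{\lambda}{\max\{w,\lambda\}}\Big)^\gamma\Big)_+,\qquad\eta(x)=\min\{1,(2-|x|)_+\}.\]
It is a Lipschitz function of $(\eta,w)$, takes values in $[0,1]$, and vanishes outside $B_2\cap\{w>\lambda\}$. Hence $\varphi\in W^{s,p}_0(\Omega\cap B_2)$. Subtracting the inequality for $H$ from the equation for $u$ and using symmetry, we get
\beq\label{test}
2\int_{\{v(x)>v(y)\}}D\,(\varphi(x)-\varphi(y))\,d\mu\le\int_{B_2}|f|\,dx,\qquad D=J(u(x)-u(y))-J(a).
\eeq
On the domain of integration $D$ is comparable to $g_a(v(x)-v(y))>0$, by \eqref{g1}. Let $P_+$ and $P_-$ be the integrals of the positive and negative parts of the integrand.

\emph{Step 1: lower bound for $P_+$.} Let $G=B_4\cap\{y_N>3\}\cap\{w\le\lambda\}$. By \eqref{cheb}, $|G|\ge c$ if $\Lambda$ is universally large. Take $y\in G$, and $x\in B_1$ with $w(x)>2^{1/\gamma}\lambda$. Then $\varphi(x)\ge1/2$, $\varphi(y)=0$ and $v(x)-v(y)\ge w(x)/2$. Moreover $a=0$ if $i=0$, and $c\le|a|\le C$ if $i=1$. So $D\ge c\,g(w(x))$ by \eqref{g2} and \eqref{g3}, and
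\beq\label{plus}
P_+\ge c\int_{B_1\cap\{w>2^{1/\gamma}\lambda\}}g(w)\,dx.
\eeq

\emph{Step 2: pairs contributing to $P_-$.} Let $v(x)>v(y)$ and $\varphi(x)<\varphi(y)$. Then $y\in\Omega\cap B_2$ and $\lambda<w(y)<w(x)$, so that $v=w$ at both points. Furthermore
\[0<\varphi(y)-\varphi(x)\le\eta(y)-\eta(x)-\Big(\frac\lambda{w(y)}\Big)^\gamma\Big(1-\Big(\frac{w(y)}{w(x)}\Big)^\gamma\Big).\]
Since $\eta(y)-\eta(x)\le\rho$ and $1-\tau^\gamma\ge\gamma(1-\tau)$ on $[0,1]$, it follows that
\[\varphi(y)-\varphi(x)\le\rho,\qquad w(x)-w(y)\le\frac1\gamma\Big(\frac{w(y)}\lambda\Big)^\gamma\rho\,w(x).\]
By \eqref{g2} and $\gamma M=m/q'$,
\beq\label{bad}
D\,(\varphi(y)-\varphi(x))\le C\Big(\frac{w(y)}\lambda\Big)^{m/q'}\rho\,g_a(\rho w(x)).
\eeq
We claim that, for such pairs,
\beq\label{ker}
\frac{\rho\,g_a(\rho w(x))}{|x-y|^{N+ps}}\le C\,\frac{k(x,y)}{\jx^{N+\sigma}}\,g\Big(\frac{W(x)}{\jx^s}\Big).
\eeq
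Note that $|x-y|$ is comparable to $\rho\jx$, because $y\in B_2$.

Suppose $p\ge2$ or $i=0$. We have $|a|\le C(\rho\jx)^s$, with $a=0$ if $i=0$, and $\rho w(x)\le(\rho\jx)^sW(x)/\jx^s$. By \eqref{g3},
\[g_a(\rho w(x))\le C(\rho\jx)^{s(p-1)}g(W(x)/\jx^s),\]
which gives \eqref{ker} since $\sigma\le s$.

Suppose $p<2$ and $i=1$. We first show that
\beq\label{sing}
g_a(\rho w(x))\le C\rho\,\rho_N^{p-2}g(W(x)).
\eeq
If $x\in S$, then $W(x)\ge1$, so the left side is at most $(\rho w(x))^{p-1}\le C\rho^{p-1}g(W(x))$. This suffices, as $\rho_N\le\rho$. If $x\notin S$, then $x_N>3\beta$ while $-\beta<y_N<2$. For either sign this implies
\[|(x_N\pm\beta)_+-(y_N\pm\beta)_+|\ge\tfrac12|x_N-y_N|.\]
Hence $|a|\ge c\rho_N$ by \eqref{pow}, and \eqref{g3} yields
\[g_a(\rho w(x))=\rho^{p-1}g_{a/\rho}(w(x))\le C\rho^{p-1}(\rho_N/\rho)^{p-2}g(w(x)).\]
This proves \eqref{sing}. Now \eqref{ker} follows from $g(W)\le\jx^sg(W/\jx^s)$ and $\sigma=ps-s$.

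\emph{Step 3: conclusion.} We integrate \eqref{bad} first in $y$. By \eqref{ker}, H\"older's inequality, \eqref{kq} and \eqref{cheb},
\[P_-\le C\,\T_i(W)\,\sup_x\int_{B_2\cap\{w>\lambda\}}k(x,y)\Big(\frac{w(y)}\lambda\Big)^{m/q'}dy\le C\Lambda^{-m/q'}X.\]
Together with \eqref{test} and \eqref{plus}, this proves the lemma with $K_\eps=2^{1/\gamma}\Lambda$ and $\Lambda$ large in terms of $\eps$.
\end{proof}

\noindent
Case (H1) gives a Wolff potential estimate of a known type \cite{KMS,KLL}. We include the short proof of the form we need.

\begin{lemma}\label{wolff}
If $f\in L^\infty(\Omega)$, $x_0\in\Omega$ and $R>0$, then
\[u(x_0)\le CR^s\Big[\T_0\big((u_{x_0,R})_+\big)^{\frac1{p-1}}+\sum_{j\ge0}2^{-js}F(x_0,2^{-j}R)^{\frac1{p-1}}\Big].\]
\end{lemma}
\begin{proof}
We may assume $x_0=0$ and $R=1$. Let $r_k=2^{-k}$, $l_0=0$, and recursively
\[w_k=(u_{r_k}-l_kr_k^{-s})_+,\qquad Y_k=\T_0(w_k),\qquad l_{k+1}=l_k+K_\eps r_k^sY_k^{\frac1{p-1}}.\]
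For a small universal $\eps$, Lemma \ref{core} and \eqref{half} give $Y_{k+1}\le\kappa Y_k+CF(r_k)$, which is trivial if $Y_k=0$. Hence $Y_k\le Y_0+C\max_{j\le k}F(r_j)$. It follows that $l=\lim l_k$ is bounded by the right side of the statement, and that $(Y_k)$ is bounded. The mean of $(u-l)_+^{p-1}$ over $B_{r_k}$ is at most $Cr_k^{s(p-1)}Y_k\to0$. As $u$ is continuous in $\Omega$ by (P4) and (P5), we get $u(0)\le l$.
\end{proof}

\subsection{Iteration on the slope}

Assume \eqref{ext}, $0\in\partial\Omega$ and $e_0=e_N$. The \emph{excess} over the slope $t$ at scale $r$ is
\[E(t,r)=\T_1\big((u_r-th)_+\big),\]
a non-increasing function of $t$. We call $t$ \emph{allowed} if $t\in[\frac12,2]$, or if $t\in[-2,-\frac12]$ and in addition
\beq\label{int}
\{x:\ x_N>|x|\,\omega(|x|)\}\subset\Omega.
\eeq

\begin{lemma}\label{step}
There is a universal $K\ge1$ such that, if $t$ is allowed, $E(t,r)+\bo(r)\le1$ and $t'\ge t+K(E(t,r)+\bo(r))$, then
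\[E(t',r/2)\le\kappa E(t,r)+K\big(F(r)+\bo(r)\big).\]
\end{lemma}
\begin{proof}
By scaling we take $r=1$, and we write $E=E(t,1)$, $\bo=\bo(1)$. We may assume $E>0$, since otherwise $E(t',1/2)=0$. Let $\beta=2\omega(2)\le C\bo$. According to the sign of $t$, we are in case (H2) or (H3).

We have $|H-th|\le4$ and $\int_{B_R}|H-th|\,dx\le C\beta R^{N-1+s}$ for $R\ge1$. Also $S\subset\{-|x|\omega(|x|)\le x_N\le3\beta\}$, so that $|S\cap B_R|\le CR^N(\omega(R)+\beta)$. Summing over dyadic annuli,
\[\T_1(|H-th|)+\T_1(\chi_S)\le C\bo.\]
Therefore $\T_1(w+\chi_S)\le X:=C_1(E+\bo)$ with $C_1$ universal. Let $\lambda=K_\eps g_1^{-1}(X)$. Since $X\le C_1$, and $g_1(b)$ is comparable to $b$ on bounded sets, we have $\lambda+g_1(\lambda)\le C_\eps X$.

If $\Theta\ge1$ and $t'\ge t+\Theta\lambda$, then
\[(u-t'h)_+\le w\chi_{\{w>\lambda\}}+\lambda\chi_{\{w>0,\ h<1/\Theta\}}+|H-th|.\]
In $B_1$ the second term vanishes outside the slab $\{-\beta<x_N<\Theta^{-1/s}\}$. By \eqref{half} and Lemma \ref{core},
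\[E(t',1/2)\le2^{-\sigma}E+C\big(\eps X+F(1)+\bo\big)+C_\eps X\big(\beta+\Theta^{-1/s}\big).\]
Choose first $\eps$ and then $\Theta$ so that $C_1(C\eps+C_\eps\Theta^{-1/s})\le\kappa-2^{-\sigma}$. Since $X\beta\le C\bo$ and $\Theta\lambda\le C(E+\bo)$, the lemma follows.
\end{proof}

\begin{proposition}\label{stab}
Set $K_0=K+K^2/(1-\kappa)$ and $\eps_0=1/(2K_0)$. Let $t\in\{1,-1\}$ be allowed, $r_k=2^{-k}r_0$, $n\ge0$, and suppose that
\[E(t,r_0)+\sum_{k<n}\big(F(r_k)+\bo(r_k)\big)\le\eps\le\eps_0.\]
Then $E(t+K_0\eps,r_n)\le K_0\eps$.
\end{proposition}
\begin{proof}
Let $t_0=t$, $E_k=E(t_k,r_k)$ and $t_{k+1}=t_k+K(E_k+\bo(r_k))$. Suppose that Lemma \ref{step} applies at all steps $k<j$, where $j\le n$. Adding its conclusions gives
\[\sum_{k\le j}E_k\le\frac{K\eps}{1-\kappa},\qquad\text{and hence}\qquad t_j-t\le K_0\eps\le\frac12.\]
So $t_j$ is allowed, and $E_j+\bo(r_j)\le1$ if $j<n$. The lemma then applies at step $j$ too. By induction we reach $j=n$.
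\end{proof}

\subsection{Pointwise bounds}

\begin{theorem}\label{point}
Let $f\in L^\infty(\Omega)$.

$(a)$ Under the assumptions of Theorem \ref{main}, \eqref{riesz} holds.

$(b)$ For $\alpha\in(0,s)$ there is $\omega_\alpha>0$ such that, if \eqref{ext} holds with $\omega(0^+)<\omega_\alpha$, then $|u|\le C\|f\|_{\mathcal M_\alpha}^{1/(p-1)}\delta^\alpha$.

\noindent
The constants have the dependence stated in Theorems \ref{main} and \ref{sub}.
\end{theorem}
\begin{proof}
It suffices to bound $u(x_0)$ from above, for $x_0\in\Omega$ and $f\not\equiv0$. We take the origin at a point of $\partial\Omega$ nearest to $x_0$, with $e_0=e_N$. For $(b)$ set
\[\theta=2^{s-\alpha},\qquad E_*=\frac{\theta-1}{2K},\qquad\omega_\alpha=\frac{(1-\kappa)E_*}{2K}.\]
Choose $r_0\in(0,d/2]$ so that $\sum_{k\ge0}\bo(2^{-k}r_0)\le\eps_0/2$ in case $(a)$, and $\bo(r_0)\le\omega_\alpha$ in case $(b)$. If $\omega\equiv0$, take $r_0=d/2$. Both estimates are invariant under $u\mapsto u_r$, so we may assume $r_0=1$. From now on constants may depend on $\alpha$ and on the rescaled diameter $d$, which equals $2$ in the convex case.

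By homogeneity we assume $I_sf(x_0)=\eps$ in case $(a)$, and $\|f\|_{\mathcal M_\alpha}=\eps$ in case $(b)$, where $\eps\in(0,1)$ is a small constant to be fixed. In both cases $\|f\|_{L^1}\le C\eps$. We have $g_1(b)\le b^{p-1}$ if $p\le2$, and $g_1(b)\le C(b+b^{p-1})$ if $p>2$. Lemma \ref{basic} and H\"older's inequality thus give
\beq\label{start}
E(1,1)\le\int_\Omega g_1(|u|)\,dx\le C\eps^{1/M}.
\eeq
Let $n\ge0$ be the least integer with $r_n=2^{-n}<|x_0|=\delta(x_0)$, so that $|x_0|\le dr_n$. We observe that
\beq\label{last}
E(2,r_n)\le1\quad\Longrightarrow\quad\T_0\big((u_{x_0,r_n})_+\big)\le C.
\eeq
Indeed, $(2+b)^{p-1}\le C(1+g_1(b))$ gives $\T_0((u_{r_n})_+)\le C$, and a translation of length at most $d$ changes $\T_0$ by a bounded factor.

$(a)$ For $k<n$ we have $B_{2r_k}\subset B_{3r_k}(x_0)$. Hence
\[\sum_{k<n}F(r_k)\le\int_\Omega|f(y)|\sum_{k:\ 3r_k>|y-x_0|}r_k^{s-N}\,dy\le CI_sf(x_0)=C\eps.\]
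For small $\eps$, \eqref{start} and Proposition \ref{stab} give $E(3/2,r_n)\le1/2$. Also $F(x_0,r)\le C\eps$ for all $r$. By \eqref{last} and Lemma \ref{wolff}, $u(x_0)\le Cr_n^s\le C\delta^s(x_0)$.

$(b)$ Now $F(x,r_k)\le C\eps\,\theta^{k(p-1)}$ for all $x$ and $k\ge0$. Let $E_k$ and $F_k$ be the quantities $E(1,r_k)$ and $F(r_k)$ computed for the solution $\theta^{-k}u$. For small $\eps$ we have $E_0\le E_*$, and $F_k\le\omega_\alpha$ for all $k$. If $E_k\le E_*$, then Lemma \ref{step} applies to $\theta^{-k}u$ with $t=1$ and $t'=\theta$. Since $(v/\theta-h)_+\le(v-\theta h)_+$ for any $v$, it gives
\[E_{k+1}\le\kappa E_*+2K\omega_\alpha=E_*.\]
Thus $E_n\le1$. Applying \eqref{last} and Lemma \ref{wolff} to $\theta^{-n}u$, we obtain
\[u(x_0)\le C\theta^nr_n^s\Big(1+\sum_{j\ge0}2^{-js}\theta^j\Big)\le Cr_n^\alpha\le C\delta^\alpha(x_0).\qedhere\]
\end{proof}

\section{Barriers}\label{sec4}

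\noindent
This section is not used in the proofs of Theorems \ref{main} and \ref{sub}. The barriers follow the method of \cite[Section 4]{IMS}: one deforms $h$ slightly, and compensates for the error by a modification far away. We fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$, and we set $\nu=sm/(2M)$.

\subsection{Two comparison lemmas}

\begin{lemma}\label{hopf}
The solution $\psi$ of \eqref{dir} with $\Omega=B_1^+$ and $f=1$ satisfies $\psi\ge ch$ in $B_{1/4}$.
\end{lemma}
\begin{proof}
For a fixed small $\eps>0$, let $b=(x_N-\eps+\eps\eta(2x))_+^s\chi_{B_{3/4}}$ and $V=B_{1/2}\cap\{b>0\}\subset B_1^+$. By (P3) and (P2), $\psl b\le C$ in $V$. Outside $V$, the function $b$ vanishes except in $B_{3/4}\cap\{x_N>\eps\}$, where $\psi\ge c$ by (P4) and (P1). So (P1) gives $c'b\le\psi$ for a small $c'>0$. Finally, $b=h$ in $B_{1/4}$.
\end{proof}

\begin{lemma}\label{barr}
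Let $\zeta\in C_c^\infty(B_1)$, and let $G\subset\R^N_+\setminus B_2$ be non-empty, open and bounded. There are $C_\zeta,c_G>0$ with the following property. Let $\eps\ge0$ be small in terms of $\zeta$, $b=(x_N+\eps\zeta)_+^s$ and $V=B_1\cap\{b>0\}$. Let $\frac12\le|a|\le2$, $\theta,\tau\in[0,1]$ and $\phi\ge0$. Suppose that $v\in\Wt(V)$ satisfies $\psl v\ge\phi$ in $V$ and
\[v\ge ab\ \text{ in $B_2\setminus V$},\qquad v\ge ah+\theta\ \text{ in $G$},\qquad v\ge(a-\tau|x|^\nu)h\ \text{ in $B_2^c$}.\]
If $\phi+c_G\theta\ge C_\zeta(\eps+\tau)$, then $v\ge ab$ in $V$.
\end{lemma}
\begin{proof}
Let $\tilde b$ equal $ab$ in $B_2$, $ah+\theta$ in $G$, and $(a-\tau|x|^\nu)h$ elsewhere. Since $\nu(p-1)<s$, we have $\tilde b\in\Wt(V)$. Write $A=a(b(x)-h(y))$. By (P2), (P3) and \eqref{g1}, in $V$
\[\psl\tilde b\le C_\zeta\eps-c\int_G\frac{g_A(\theta)}{|y|^{N+ps}}\,dy+C\int_{\R^N_+\setminus B_2}\frac{g_A(\tau|y|^{\nu+s})}{|y|^{N+ps}}\,dy.\]
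With $\xi=x_N+\eps\zeta(x)\in(0,2)$, inequality \eqref{pow} gives
\[c\min\{1,|y_N-\xi|\}\le|A|\le C|y|^s.\]
On at least half of $G$, therefore, $|A|$ lies between two positive constants depending on $G$. So the term with the first integral is at most $-c_G\theta$. The second integrand is at most
\[C\tau|y|^{\nu(p-1)-s-N}\ \text{ if $p\ge2$},\qquad C\tau\min\{1,|y_N-\xi|\}^{p-2}|y|^{\nu-s(p-1)-N}\ \text{ if $p<2$}.\]
By the choice of $\nu$, and since $p-2>-1$, summation over dyadic annuli bounds its integral by $C\tau$. Thus $\psl\tilde b\le\phi$ in $V$, and (P1) applies.
\end{proof}

\subsection{A Liouville theorem}

\begin{proposition}\label{liou}
Let $v\in\Wt_{\rm loc}$ satisfy $[v]_{C^s(\R^N)}<\infty$, $\psl v=0$ in $\R^N_+$, and $v=0$ outside $\R^N_+$. Then $v$ is a multiple of $h$.
\end{proposition}
\begin{proof}
The infimum $a$ and the supremum $A$ of $v/h$ over $\R^N_+$ are finite. Suppose $a<A$. Replacing $v$ by $-v$ if necessary, we find $R_j\to\infty$ such that $v_{R_j}/h\ge(a+A)/2$ at the point $3e_N$. By homogeneity we may assume $a\in\{0,1,-1\}$. The functions $v_{R_j}$ all have the same $C^s$-seminorm. Hence there are $\theta\in(0,1]$ and a small ball $G$ centered at $3e_N$ such that, for all $j$,
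\[v_{R_j}\ge ah+\theta\chi_G\quad\text{in $\R^N$}.\]
If $a=\pm1$, we apply Lemma \ref{barr} with $\zeta=ax_N\eta$, $\tau=\phi=0$ and $\eps>0$ small. It gives $v_{R_j}\ge a(1+a\eps)^sh$ in $B_{1/2}$. If $a=0$, then (P2) shows that $\psl(\eps\psi+\theta\chi_G)\le0$ in $B_1^+$ for small $\eps>0$. By (P1) and Lemma \ref{hopf}, $v_{R_j}\ge c\eps h$ in $B_{1/4}$.

In either case $v\ge a'h$ in $B_{R_j/4}$, with $a'>a$ independent of $j$. This contradicts the definition of $a$.
\end{proof}

\subsection{Optimality}

We now show that a source, or a dent in the complement of the domain, raises the slope in proportion to its size.

\begin{lemma}\label{up}
There are universal $\eps_1,\tau_0\in(0,1)$ with the following property. Let $U\supset B_6^+$ be open and bounded, and $0<\eps\le\eps_1$. Let $0\le v\in W^{s,p}_0(U)$ satisfy $\psl v\ge0$ in $U$ and
\[v\ge h\ \text{ in $B_6$},\qquad v\ge(1-\tau_0\eps|x|^\nu)h\ \text{ in $\R^N$}.\]
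Assume also that
\[\text{\rm(A)}\ \ \psl v\ge\eps\ \text{ in $B_1^+$}\qquad\text{or}\qquad\text{\rm(B)}\ \ B_1(4e_1)\cap\{x_N>-\eps\}\subset U.\]
Then $v\ge(1+c_0\eps)h$ in $B_{1/2}$, where $c_0=s\tau_0/4$.
\end{lemma}
\begin{proof}
We use the inequality $(1+z)^s\ge1+sz/2$ for $z\in[0,1]$. Assume (B) first. We apply Lemma \ref{barr} to $v(\cdot+4e_1)$ with
\[\zeta=\eta,\qquad G=B_{1/2}(3e_N),\qquad a=1-L\eps,\qquad\theta=L\eps,\qquad\tau=3\eps,\qquad\phi=0.\]
Its hypotheses hold if $L\ge1$ is a large universal constant and $\eps_1$ is small, because $h\ge1$ in $G$, both $B_2+4e_1$ and $G+4e_1$ lie in $B_6$, and $|x+4e_1|\le3|x|$ in $B_2^c$. We get $v\ge(1-L\eps)(x_N+\eps)_+^s$ in $B_{1/2}(4e_1)$. Let
\[G'=B_{1/2}(4e_1)\cap\Big\{\frac s{16L}<x_N<\frac s{8L}\Big\}.\]
If $\eps_1\le s/(16L)$, then in $G'$
\[v\ge(1-L\eps)(1+4L\eps)h\ge(1+L\eps)h\ge h+c\eps.\]

In both cases we now apply Lemma \ref{barr} to $v$, with $\zeta=x_N\eta$, $a=1$, the set $G'$, and $\tau_0\eps$ in place of both $\eps$ and $\tau$. We take $(\phi,\theta)=(\eps,0)$ in case (A), and $(\phi,\theta)=(0,c\eps)$ in case (B). For small $\tau_0$ this gives $v\ge(1+\tau_0\eps)^sh$ in $B_{1/2}$.
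\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In case $(i)$ put $\Gamma(r)=r^s\phi(r)$. Then $\psl u_r\ge\Gamma(r)$ in $B_1^+$ for $r\le1$.

In case $(ii)$ write $x=(x',x_N)$, and let
\[\Omega=B_1\cap\{x_N>-\Psi(x')\},\qquad\Psi(x')=\frac15\int_0^{|x'|}\omega(r)\,dr.\]
Since $\omega$ is subadditive and $\omega(r)/r$ is non-increasing, for $0<|y'|\le|x'|$ we have
\[5|\nabla\Psi(x')-\nabla\Psi(y')|\le\omega(|x'-y'|)+2|x'-y'|\frac{\omega(|x'|)}{|x'|}\le5\,\omega(|x'-y'|).\]
Thus \eqref{ext} holds, with $e_z$ the inner normal to the graph or to the sphere. Put $\Gamma=\frac25\omega$. Then $B_1(4e_1)\cap\{x_N>-\Gamma(r)\}\subset\Omega/r$ for $r\le1/5$.

In both cases, monotonicity of $\phi$ or $\omega$ gives $\sum_k\Gamma(\vartheta^kr)=\infty$ for all $\vartheta,r\in(0,1)$. By (P1) and Lemma \ref{hopf}, $u\ge0$, and $u\ge t_0h$ in $B_{1/4}$ for some $t_0>0$. We shall prove that
\[\ell:=\lim_{r\to0}\ \operatorname*{ess\,inf}_{B_r^+}\frac uh=\infty,\]
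which excludes $u\in C^s(\R^N)$. Suppose that $\ell<\infty$.

Fix $\vartheta\in(0,1/12]$ with $\vartheta^{-\nu}\ge2$, and $r_0\in(0,1/24]$ with $\tau_0\eps_1(4r_0)^{-\nu}\ge1$. Set
\[r_k=\vartheta^kr_0,\qquad\lambda_0=\eps_1,\qquad\lambda_k=\min\Big\{\eps_1,\frac{\Gamma(r_k)}{1+\ell^{p-1}}\Big\}\quad(k\ge1).\]
Call $k\ge1$ \emph{good} if $2^j\lambda_j\le2^k\lambda_k$ for all $0\le j<k$. Every $k$ satisfies $\lambda_k\le2^{j-k}\lambda_j$, where $j$ is the last index not exceeding $k$ that is good or zero. Since $\sum\lambda_k=\infty$, the sum over the good indices diverges as well. Define $t_{k+1}=(1+c_0\lambda_k)t_k$ if $k$ is good, and $t_{k+1}=t_k$ otherwise. Then $t_k\to\infty$. We reach a contradiction by proving that
\beq\label{ind}
u\ge t_kh\quad\text{in $B_{6r_k}$ for all $k$},
\eeq
since this implies $t_k\le\ell$.

Assume \eqref{ind} up to the index $k$. If $k$ is not good, the next case is immediate. So let $k$ be good, and put $v=u_{r_k}/t_k$. Then $v\ge h$ in $B_6$, and (A) or (B) holds with $\eps=\lambda_k$. It remains to check that $v\ge(1-\tau_0\lambda_k|x|^\nu)h$ outside $B_6$.

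If $6\le|x|<1/(4r_k)$, let $j\in\{0,\dots,k-1\}$ be the least index with $r_k|x|\ge6r_{j+1}$. Then $v(x)\ge(t_j/t_k)h(x)$ and $|x|^\nu\ge2^{k-j-1}$, while
\[1-\frac{t_j}{t_k}\le c_0\sum_{i=j}^{k-1}\lambda_i\le c_02^{k-j+1}\lambda_k\le\tau_0\lambda_k|x|^\nu.\]
If $|x|\ge1/(4r_k)$, then $\tau_0\lambda_k|x|^\nu\ge\tau_0\eps_1(4r_0)^{-\nu}\ge1$, and it suffices that $v\ge0$.

Lemma \ref{up} now gives $u\ge t_{k+1}h$ in $B_{r_k/2}\supset B_{6r_{k+1}}$, which proves \eqref{ind}.
\end{proof}

\section{H\"older regularity}\label{sec5}

\subsection{From decay to H\"older estimates}

\begin{lemma}\label{comp}
Let $\alpha\in(0,s]$, and let $v_n\in\Wt_{\rm loc}$ solve $\psl v_n=f_n$ in bounded open sets $\Omega_n$, with $v_n(0)=0$ and $\sup_n[v_n]_{C^\alpha(\R^N)}<\infty$. Suppose that, for every $R$, $\|f_n\|_{L^1(\Omega_n\cap B_R)}\to0$, and $v_n=0$ in $B_R\setminus\Omega_n$ for large $n$. Then a subsequence converges locally uniformly to some $v\in\Wt_{\rm loc}$. Moreover $\langle\psl v,\varphi\rangle=0$ for every $\varphi\in C_c^\infty(\R^N)$ whose support lies in $\Omega_n$ for all large $n$.
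\end{lemma}
\begin{proof}
The Arzel\`a--Ascoli theorem gives the convergence. Let $0\le\xi\in C_c^\infty(B_{2R})$ with $\xi=1$ in $B_R$. For large $n$ we may test with $\xi^pv_n$. If $\xi(x)\ge\xi(y)$, Young's inequality gives
\begin{multline*}
J(v_n(x)-v_n(y))\big((\xi^pv_n)(x)-(\xi^pv_n)(y)\big)\\
\ge\tfrac12\xi^p(x)|v_n(x)-v_n(y)|^p-C|v_n(y)|^p|\xi(x)-\xi(y)|^p.
\end{multline*}
We use this in $B_{3R}\times B_{3R}$. The remaining pairs give a bounded contribution, because $|v_n(x)|\le C|x|^\alpha$ and $\alpha(p-1)<ps$. Hence $(v_n)$ is bounded in $W^{s,p}(B_R)$ for each $R$, and $v\in\Wt_{\rm loc}$.

Let ${\rm supp}\,\varphi\subset B_{R/2}$. The functions $J(v_n(x)-v_n(y))$ are bounded in $L^{p'}(B_R\times B_R,\mu)$ and converge pointwise, hence weakly. On the other pairs we pass to the limit by dominated convergence.
\end{proof}

\begin{proposition}\label{hold}
Let $\Omega$ be any bounded open set, $f\in L^\infty(\Omega)$ and $\alpha\in(0,s]$. If the solution of \eqref{dir} satisfies $|u|\le A\delta^\alpha$, and $\|f\|_{\mathcal M_\alpha}\le A^{p-1}$, then $[u]_{C^\alpha(\R^N)}\le CA$ with $C=C(N,p,s,\alpha)$.
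\end{proposition}
\begin{proof}
We first check that the seminorm is finite. For $x\in\Omega$ we have $|u(y)|\le A(\delta(x)+|x-y|)^\alpha$. So (P5) with $R=\delta(x)/5$ bounds the $C^\alpha$-seminorm in $B_{\delta(x)/40}(x)$ independently of $x$. Pairs with $|x-y|\ge\max\{\delta(x),\delta(y)\}/40$ are controlled directly by $|u|\le A\delta^\alpha$.

If the statement fails, then by homogeneity there are $\Omega_n,f_n,u_n$ as above with $[u_n]_{C^\alpha(\R^N)}=1$ and $A_n\to0$. Pick $x_n\neq y_n$ with $\delta_n(x_n)\ge\delta_n(y_n)$ and
\[|u_n(x_n)-u_n(y_n)|\ge\tfrac12\rho_n^\alpha,\qquad\rho_n=|x_n-y_n|.\]
Then $\rho_n^\alpha\le4A_n\delta_n^\alpha(x_n)$, so $\delta_n(x_n)/\rho_n\to\infty$. Let
\[v_n(x)=\rho_n^{-\alpha}\big(u_n(x_n+\rho_nx)-u_n(x_n)\big).\]
For fixed $R$ and large $n$, $v_n$ solves the equation in $B_R$ with a datum whose $L^1(B_R)$-norm is at most $A_n^{p-1}R^{N-ps+\alpha(p-1)}\to0$. Lemma \ref{comp} gives a limit $v$ with $\psl v=0$ in $\R^N$, $|v(x)|\le|x|^\alpha$ and $\max_{\partial B_1}|v|\ge1/2$.

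Now fix $\gamma$ with $s<\gamma<\min\{1,ps/(p-1)\}$. By (P5), $[v]_{C^\gamma(B_{R/8})}\le CR^{\alpha-\gamma}\to0$ as $R\to\infty$. Thus $v\equiv0$, a contradiction.
\end{proof}

\subsection{Global H\"older regularity}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sub}]
By the definitions and the Hardy--Littlewood rearrangement inequality,
\[\|f\|_{\mathcal M_s}\le\sup_{\R^N}I_sf\le C\|f\|_{L^{N/s,1}}.\]
For bounded $f$, all the estimates therefore follow from Theorem \ref{point} and Proposition \ref{hold}.

In general, let $f_n=\max\{-n,\min\{f,n\}\}$, with solutions $u_n$. Since $|f_n|\le|f|$, each $u_n$ satisfies the estimates with $f$ on the right side. By admissibility $[u_n]_{s,p}^p\le C_f[u_n]_{s,p}$, so a subsequence converges weakly in $W^{s,p}_0(\Omega)$ and a.e. Then $J(u_n(x)-u_n(y))$ converges a.e.\ and weakly in $L^{p'}(\mu)$. Also $\int f_n\varphi\,dx\to\int f\varphi\,dx$ for $\varphi\in W^{s,p}_0(\Omega)$, by dominated convergence. So the limit solves \eqref{dir} and equals $u$, and the estimates pass to the limit.

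The last assertion of Theorem \ref{sub} holds because the data considered there satisfy $\int_{B_r(x)}|f|\,dy\le C_{f,q}\,r^{N-N/q}$, and $N-N/q=N-ps+\alpha_q(p-1)$.
\end{proof}

\subsection{Continuity of $u/\delta^s$}

\begin{proof}[Proof of Theorem \ref{stein}]
Let $e_z$ be the inner normal at $z\in\partial\Omega$, and $h_z(x)=(x\cdot e_z)_+^s$. There is a Dini modulus $\omega$, equal to $1$ beyond some radius, for which \eqref{ext} holds and, after a rigid motion, \eqref{int} holds at every boundary point. Hence $u\in C^s(\R^N)$ by Theorem \ref{main}. Moreover, uniformly in $z\in\partial\Omega$,
\beq\label{small}
\sum_{k\ge0}F(z,2^{-k}r)\le C\int_{B_{2r}(z)}\frac{|f(y)|\,dy}{|y-z|^{N-s}}\le C\int_0^{|B_{2r}|}f^*(\tau)\tau^{\frac sN-1}d\tau\to0
\eeq
as $r\to0$. It suffices to show that $u/\delta^s$ has a finite limit at each $z\in\partial\Omega$.

Fix $z$. By \eqref{small} and Lemma \ref{comp}, there are $\rho_j\to0$ such that $u_{z,\rho_j}$ converges locally uniformly. The limit vanishes in $\{x\cdot e_z\le0\}$ and, by density of smooth test functions, solves the homogeneous equation in $\{x\cdot e_z>0\}$. By Proposition \ref{liou} it equals $ah_z$ for some $a\in\R$.

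Let $t>a$, $t\ne0$, and $0<\eps\le\eps_0$. Denote by $E_y(r)$ the excess of $u/|t|$ over the slope $t/|t|$ at the point $y\in\partial\Omega$:
\[E_y(r)=\T_1\big(|t|^{-1}(u_{y,r}-th_y)_+\big).\]
We have $|u_{y,r}(x)|\le[u]_{C^s}|x|^s$. By dominated convergence, $E_z(\rho_j)\to0$, and $E_y(r)$ is continuous in $y$ for fixed $r$. Using \eqref{small}, we can thus fix $r_0=\rho_j$ so that, for all $y\in\partial\Omega$ near $z$,
\[E_y(r_0)+\sum_{k\ge0}\big(|t|^{1-p}F(y,r_k)+\bo(r_k)\big)\le\eps,\qquad r_k=2^{-k}r_0.\]
By Proposition \ref{stab}, for such $y$ and all $n$ the function
\[w=\big(|t|^{-1}(u_{y,r_n}-th_y)-K_0\eps h_y\big)_+\]
satisfies $\int_{B_1}g_1(w)\,dx\le K_0\eps$. Its $C^s$-seminorm is bounded independently of $y,n,\eps$. Hence $w\le\varsigma(\eps)$ in $\overline B_1$, where $\varsigma$ does not depend on $y,n$, and $\varsigma(\eps)\to0$ as $\eps\to0$.

Let $x\in\Omega$ be close to $z$, and let $y$ be a boundary point nearest to $x$, so that $x=y+\delta(x)e_y$. Choose $n$ with $r_n/2<\delta(x)\le r_n$. Evaluating $w$ at $(x-y)/r_n$ gives
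\[\frac{u(x)}{\delta^s(x)}\le t+|t|\big(K_0\eps+2\varsigma(\eps)\big).\]
Letting $x\to z$, then $\eps\to0$, and finally $t\to a$, we obtain $\limsup_{x\to z}u/\delta^s\le a$. The same argument for $-u$, along the same sequence $\rho_j$, gives $\liminf_{x\to z}u/\delta^s\ge a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ} R. Biswas, A. Quaas, Fundamental solutions of the fractional $p$-Laplacian in cone-like domains, with applications to Liouville-type theorems and global H\"older regularity, arXiv:2611.07157.

\bibitem{BLS} L. Brasco, E. Lindgren, A. Schikorra, Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case, \emph{Adv. Math.} 338 (2018).

\bibitem{BKS} S.-S. Byun, K. Kim, K. Song, Nonlinear nonlocal equations in Reifenberg flat domains, arXiv:2508.12595.

\bibitem{CS} Z.-Q. Chen, R. Song, Estimates on Green functions and Poisson kernels for symmetric stable processes, \emph{Math. Ann.} 312 (1998).

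\bibitem{CM} A. Cianchi, V. Maz'ya, Global Lipschitz regularity for a class of quasilinear elliptic equations, \emph{Comm. Partial Differential Equations} 36 (2011).

\bibitem{DN} L. Diening, S. Nowak, Calder\'on--Zygmund estimates for the fractional $p$-Laplacian, \emph{Ann. PDE} 11 (2025).

\bibitem{DZ} H. Dong, H. Zhu, Gradient estimates for singular $p$-Laplace type equations with measure data, arXiv:2102.08584.

\bibitem{GL} P. Garain, E. Lindgren, Higher H\"older regularity for the fractional $p$-Laplace equation in the subquadratic case, \emph{Math. Ann.} 390 (2024), arXiv:2310.03600.

\bibitem{G} F. Grube, Boundary regularity and Hopf lemma for nondegenerate stable operators, arXiv:2410.00829.

\bibitem{GR} F. Grube, X. Ros-Oton, Boundary regularity for general elliptic operators of order $2s$, arXiv:2605.18711.

\bibitem{IM1} A. Iannizzotto, S. Mosconi, Fine boundary regularity for the singular fractional $p$-Laplacian, arXiv:2402.02448.

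\bibitem{IM2} A. Iannizzotto, S. Mosconi, On boundary regularity for the fractional $p$-Laplacian with unbounded reactions, arXiv:2607.28436.

\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, Global H\"older regularity for the fractional $p$-Laplacian, \emph{Rev. Mat. Iberoam.} 32 (2016), arXiv:1411.2956.

\bibitem{IMS2} A. Iannizzotto, S. Mosconi, M. Squassina, Fine boundary regularity for the degenerate fractional $p$-Laplacian, \emph{J. Funct. Anal.} 279 (2020).

\bibitem{KiMa} T. Kilpel\"ainen, J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994).

\bibitem{KLL} M. Kim, K.-A. Lee, S.-C. Lee, The Wiener criterion for nonlocal Dirichlet problems, \emph{Comm. Math. Phys.} 400 (2023).

\bibitem{KLW} M. Kim, S.-C. Lee, M. Weidner, Capacitary estimates for solutions to nonlocal Dirichlet problems, arXiv:2608.09503.

\bibitem{KM1} T. Kuusi, G. Mingione, Linear potentials in nonlinear potential theory, \emph{Arch. Ration. Mech. Anal.} 207 (2013).

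\bibitem{KM2} T. Kuusi, G. Mingione, A nonlinear Stein theorem, \emph{Calc. Var. Partial Differential Equations} 51 (2014).

\bibitem{KMS} T. Kuusi, G. Mingione, Y. Sire, Nonlocal equations with measure data, \emph{Comm. Math. Phys.} 337 (2015).

\bibitem{Ny} K. Nystr\"om, Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains, arXiv:2610.21689.

\bibitem{RS} X. Ros-Oton, J. Serra, Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains, arXiv:1512.07171.

\bibitem{Sil} L. Silvestre, H\"older estimates for solutions of integro-differential equations like the fractional Laplace, \emph{Indiana Univ. Math. J.} 55 (2006).

\bibitem{Sim} L. Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} 5 (1997).

\end{thebibliography}

\end{document}
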